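\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Remainders and sharp constants]{Remainders and sharp constants in Hermite-Hadamard inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\geq 0$ be subharmonic on a bounded convex domain $\Omega\subset\R^n$, $n\geq 2$. We prove that
$$\left(\frac{|\partial\Omega|}{n|\Omega|}+\frac{1}{4|\partial\Omega|^{1/(n-1)}}\right)\int_\Omega f\,dx\leq\int_{\partial\Omega}f\,d\sigma .$$
Without the second term this is Larson's sharp inequality. The second term has the optimal order: in no dimension can $1/4$ be replaced by a number larger than $9$. We also study the best constant $\gamma_n$ in
$$\int_\Omega f\,dx\leq\gamma_n|\Omega|^{1/n}\int_{\partial\Omega}f\,d\sigma .$$
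We determine $\gamma_2$ and the unique extremal domain, which solves a problem of Hoskins and Steinerberger, and we show that $\gamma_n\to 1/(\pi\sqrt e)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Averages.}
The average of a convex function over an interval is at most its average over the two endpoints. This is the Hermite-Hadamard inequality, and we are concerned with its counterparts in dimension $n\geq2$. Throughout, $\Omega\subset\R^n$ is a bounded convex domain, and $f\in C(\overline\Omega)$ is nonnegative and subharmonic in $\Omega$. Let $c(\Omega)$ be the best constant in
\begin{equation}\label{avg}
\frac1{|\Omega|}\int_\Omega f\,dx\leq\frac{c(\Omega)}{|\partial\Omega|}\int_{\partial\Omega}f\,d\sigma .
\end{equation}
Steinerberger \cite{St} proved \eqref{avg} for convex $f$ with the constant $2n^{n+1}$. Beck, Brandolini, Burdzy, Henrot, Langford, Larson, Smits \& Steinerberger \cite{B} showed that $n-1\leq\sup_\Omega c(\Omega)\leq 2n^{3/2}$. Larson \cite{La} then proved that $c(\Omega)<n$ and $\sup_\Omega c(\Omega)=n$.

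Since the supremum is not attained, one can ask for the size of the gap $n-c(\Omega)$. In the plane, Larson bounded it from below by a multiple of $e^{-\pi D/(2r)}$, where $D$ is the diameter and $r$ the inradius. He asked for a quantitative result when $n\geq3$. We will find the true order of the gap in all dimensions.

\subsection{The torsion function.}
Let $u$ solve $-\Delta u=1$ in $\Omega$ with $u=0$ on $\partial\Omega$, and write $\tau(\Omega)=\|\nabla u\|_{L^\infty(\Omega)}$. Green's formula gives the following known characterization.

\begin{proposition}[see \cite{B,La,NP}]
The smallest $C$ such that $\int_\Omega f\,dx\leq C\int_{\partial\Omega}f\,d\sigma$ for all $f$ as above is $C=\tau(\Omega)$. In particular, $c(\Omega)=\tau(\Omega)|\partial\Omega|/|\Omega|$.
\end{proposition}

The best constant in the inequality
\begin{equation}\label{vol}
\int_\Omega f\,dx\leq\gamma_n|\Omega|^{1/n}\int_{\partial\Omega}f\,d\sigma
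\end{equation}
is therefore $\gamma_n=\sup_\Omega\tau(\Omega)/|\Omega|^{1/n}$. In the plane, this is the largest shear stress in a twisted rod whose cross section is convex and has unit area. Lu \& Steinerberger \cite{LS} showed that $\gamma_n$ is bounded in $n$. With $\omega_n$ the volume of the unit ball, \cite[Theorem 3]{B} states that
\begin{equation}\label{old}
\gamma_n\leq \frac{1}{\sqrt n\,\omega_n^{1/n}}.
\end{equation}
Hoskins \& Steinerberger \cite{HS} proved $\gamma_2<1/\sqrt{2\pi}\approx0.3989$, found numerically a domain with ratio $0.358126$, and raised the problem of finding the extremal domain. Huang \cite{Hu} studied it through conformal maps. Burdzy, Ftouhi \& Mariano \cite{BFM} proved that planar maximizers exist, are $C^1$ and have a segment in their boundary. Van den Berg, Bucur \& Nahon \cite{BBN} extended this to all dimensions. These papers leave the value of $\gamma_2$ and the shape and uniqueness of the maximizer open.

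\section{The Results}

Our first result bounds the gap in \eqref{avg} in terms of the isoperimetric ratio
$$\delta(\Omega)=\frac{n|\Omega|}{|\partial\Omega|^{n/(n-1)}}.$$

\begin{theorem}
Every bounded convex domain $\Omega\subset\R^n$, $n\geq2$, satisfies
\begin{equation}\label{main}
c(\Omega)\leq\frac{n}{1+\delta(\Omega)/4}.
\end{equation}
Conversely, for every $n\geq2$ and $0<\delta\leq1/18$ there is a circular cone $\Omega\subset\R^n$ with $\delta(\Omega)=\delta$ and $c(\Omega)\geq n(1-9\delta)$.
\end{theorem}

Inequality \eqref{main} is the inequality in the abstract. For $\delta\leq1/18$, the smallest possible gap is thus $n\delta$ up to absolute constants.

We have $r\leq n|\Omega|/|\partial\Omega|$ and $|\partial\Omega|\leq n\omega_nD^{n-1}$, and $|\partial\Omega|\leq\pi D$ in the plane. Hence, with an absolute constant $c_0>0$,
$$c(\Omega)\leq\frac{n}{1+c_0\sqrt n\,r/D},\qquad\text{and}\qquad c(\Omega)\leq\frac{2}{1+r/(4\pi D)}\quad\text{if }n=2.$$
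This answers Larson's question and replaces his exponentially small gap by a linear one. The same cones show that the order $\sqrt n\,r/D$ is optimal.

The next result involves the operator $\Lambda=(-d^2/ds^2)^{1/2}$ on the line. Its quadratic form is
$$\E(\rho)=\frac1{2\pi}\int_\R|t||\widehat\rho(t)|^2dt,\qquad \widehat\rho(t)=\int_\R e^{-ist}\rho(s)\,ds,$$
and $\E(\cdot,\cdot)$ denotes the associated bilinear form. Restricting $\E$ to the functions in $H^{1/2}(\R)$ that vanish outside $(-1,1)$ gives the Dirichlet eigenvalue problem for $\Lambda$. We use two published facts about its second eigenvalue $\lambda$.
\begin{itemize}
\item It is simple and has an odd eigenfunction $\psi$ that is positive on $(0,1)$ (Ba\~nuelos \& Kulczycki \cite{BKu}).
\item It satisfies $2.75475<\lambda<2.75476$ (Kulczycki, Kwa\'snicki, Ma{\l}ecki \& St\'os \cite{KKMS}).
\end{itemize}
For $\zeta$ in the upper half-plane $\HH$, set
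$$\phi_\rho(\zeta)=\int_\R\frac{\rho(s)}{s-\zeta}\,ds,\qquad\text{and let}\qquad\rho_*(s)=\int_s^\infty\psi(t)\,dt .$$

\begin{theorem}
The best constant in \eqref{vol} for $n=2$ is
\begin{equation}\label{gamma2}
\gamma_2=\frac1\lambda\left(\frac{\int_0^1 s\psi(s)(1-s^2)^{-1}ds}{\pi\int_0^1s\psi(s)\,ds}\right)^{1/2},
\end{equation}
and $0.357<\gamma_2<0.359$. The function $\phi_{\rho_*}$ maps $\HH$ conformally onto a convex domain $\Omega_*$, whose boundary is $C^1$ and consists of one segment and one strictly convex arc. A bounded convex domain satisfies $\tau(\Omega)=\gamma_2|\Omega|^{1/2}$ if and only if it is similar to $\Omega_*$.
\end{theorem}

Numerically, \eqref{gamma2} equals $0.358127\ldots$, just above the value found in \cite{HS}. We prove Theorem 2 by showing that the shape optimization problem is equivalent to a fractional Nash inequality, whose optimizers we identify.

\begin{lemma}
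Among nonzero, nonnegative $\rho\in L^1(\R)\cap H^{1/2}(\R)$, the quotient
$$Q(\rho)=\frac{\|\rho\|_2^2}{2\|\rho\|_1\,\E(\rho)^{1/2}}$$
is maximized exactly by the positive multiples of translates and dilates of $\rho_*$. Moreover, with $\mu=\E(\rho_*)/\|\rho_*\|_1$,
\begin{equation}\label{EL}
\Lambda\rho_*=\lambda\rho_*-\mu\quad\text{in }(-1,1),\qquad Q(\rho_*)^2=\frac{\E(\rho_*)}{\lambda^2\|\rho_*\|_1^2}.
\end{equation}
\end{lemma}

This is an analogue for $\Lambda$ of the sharp Nash inequality of Carlen \& Loss \cite{CL}, whose optimizers are also compactly supported and built from an eigenfunction.

Finally, half-balls are asymptotically optimal in high dimensions.

\begin{theorem}
For all $n\geq2$,
$$\frac{n}{n+1}\,2^{1/n}\leq\frac{n\,\omega_n^{1+1/n}}{2\omega_{n-1}}\,\gamma_n\leq\pi^{1/n}.$$
In particular, $\gamma_n\to1/(\pi\sqrt e)$ as $n\to\infty$.
\end{theorem}

This limit was previously located only up to a factor $\sqrt2$ \cite{B,LS}. We do not determine $\gamma_n$ for a fixed $n\geq3$, nor the best number that can replace $1/4$ in \eqref{main}.

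\section{Proof of Theorem 1}

\subsection{The inequality.}
As in \cite{B,La}, we start from the estimate of Payne and Sperb for convex domains,
\begin{equation}\label{sperb}
\tau(\Omega)^2\leq2m,\qquad m=\|u\|_{L^\infty(\Omega)},
\end{equation}
see \cite[Eq.\ (6.12) and Corollary 5.1]{Sp} and \cite[\S2]{La}. Larson bounds $m$ by comparing the heat flow in $\Omega$ with that in a slab, using a theorem of Ba\~nuelos \& Kr\"oger \cite{BKr}. We make a one-dimensional comparison only for short times in the innermost part of $\Omega$. For long times we use that this part has small volume.

\begin{proof}
By scaling we may assume $n|\Omega|=|\partial\Omega|$. Then $\delta=\delta(\Omega)=|\partial\Omega|^{-1/(n-1)}$ and $|\Omega|=\delta^{1-n}/n$, and \eqref{main} becomes
\begin{equation}\label{goal}
\tau(\Omega)^{-1}\geq1+\delta/4 .
\end{equation}

\emph{Step 1.} Let $d$ be the distance to $\partial\Omega$, let $\Omega_t=\{x\in\Omega:d(x)>t\}$, and let $B$ be the unit ball. For $0<t<r$ we have $\Omega_t+tB\subset\Omega$. Monotonicity of mixed volumes and Minkowski's first inequality \cite{Sch} give the classical bound
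$$|\Omega|\geq V(\Omega,\dots,\Omega,\Omega_t+tB)\geq|\Omega|^{\frac{n-1}n}|\Omega_t|^{\frac1n}+\frac tn|\partial\Omega| .$$
Hence $r\leq1$ and $|\Omega_t|\leq(1-t)^n|\Omega|$. Put $y=1-d$, so that $0\leq y\leq1$. For $0<a<1$, the set $A=\{x\in\Omega:y(x)<a\}$ satisfies
\begin{equation}\label{volA}
|A|\leq a^n|\Omega| .
\end{equation}
The function $y$ is convex and $|\nabla y|=1$ almost everywhere. So, if $h$ is $C^1$, piecewise $C^2$ and nonincreasing on $[0,1]$, then in the sense of distributions
\begin{equation}\label{chain}
\Delta (h(y))=h''(y)+h'(y)\Delta y\leq h''(y).
\end{equation}

\emph{Step 2.} Let $P_t$ be the Dirichlet heat semigroup of $\Omega$ and $G=\int_0^\infty P_t\,dt$ the Green operator. For any $t_0>0$,
\begin{equation}\label{split}
u=G1_{\Omega\setminus A}+\int_0^{t_0}P_t1_A\,dt+GP_{t_0}1_A .
\end{equation}
For the first term, take $h(y)=\frac12\left((1-a)^2-(y-a)_+^2\right)$. This function vanishes on $\partial\Omega$, and $-\Delta(h(y))\geq1_{\Omega\setminus A}$ by \eqref{chain}. Therefore
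$$G1_{\Omega\setminus A}\leq h(y)\leq\frac{(1-a)^2}2 .$$
For the second term, take
$$h_t(y)=\frac1{\sqrt{4\pi t}}\int_{-a}^ae^{-(y-s)^2/4t}ds,$$
which is nonincreasing in $y\geq0$. By \eqref{chain}, $h_t(y(x))$ is a nonnegative supersolution of the heat equation in $\Omega$ with initial value $1_A$. The weak maximum principle gives $P_t1_A\leq h_t(y)\leq a/\sqrt{\pi t}$. With $L=\sqrt{4\pi t_0}$, the second term is thus at most $aL/\pi$.

The heat kernel at time $t_0$ is at most $L^{-n}$, so the third term is at most $L^{-n}|A|\,G1\leq mL^{-n}|A|$. Together with \eqref{volA} and \eqref{split}, this shows
$$2m\left(1-\frac{a^n|\Omega|}{L^n}\right)\leq(1-a)^2+\frac{2aL}\pi .$$
Choose $L=(\delta+2/\pi)^{-1}$ and $a=\delta L$. Then $a^n|\Omega|/L^n=\delta/n$, and the right-hand side equals $(1+\pi\delta/2)^{-1}$.

\emph{Step 3.} If $\delta\leq3/5$, then Step 2 and \eqref{sperb} give
$$\tau(\Omega)^{-2}\geq\Big(1-\frac\delta n\Big)\Big(1+\frac{\pi\delta}2\Big)\geq1+\delta-\frac34\delta^2\geq\Big(1+\frac\delta4\Big)^2 .$$
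Now let $\delta>3/5$. The unit ball contains a cube of side $2/\sqrt n$, so $\sqrt n\,\omega_n^{1/n}\geq2$. By \eqref{old} and the isoperimetric inequality,
$$2\tau(\Omega)\leq|\Omega|^{1/n}\leq|\partial\Omega|^{1/(n-1)}=1/\delta .$$
Thus $\tau(\Omega)^{-1}\geq2\delta\geq1+\delta/4$. This proves \eqref{goal}.
\end{proof}

\subsection{The cones.}
\begin{proof}
Let $k=n-1$ and $0<\varepsilon\leq1/2$, and consider
$$\Omega=\{(x,z)\in\R^k\times\R:0<z<1-\varepsilon|x|\}.$$
With $S=1+\sqrt{1+\varepsilon^2}\in(2,2.12)$, we have $n|\Omega|=\omega_k\varepsilon^{-k}$ and $|\partial\Omega|=S\omega_k\varepsilon^{-k}$. Define
$$v(x,z)=\frac{z(1-z)}2-\frac\varepsilon2\sin\Big(\frac{\pi z}2\Big)\Phi(x),\qquad\Phi(x)=\Big(\frac{4k}{\pi^2}+|x|^2\Big)^{1/2}.$$
Since $\Delta\Phi\leq k/\Phi\leq\pi^2\Phi/4$, we have $-\Delta v\leq1$. On the base $v=0$. On the lateral boundary $v\leq0$, because $1-z=\varepsilon|x|\leq\varepsilon\Phi$ and $z\leq\sin(\pi z/2)$. Hence $v\leq u$, and
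$$\tau(\Omega)\geq\partial_zv(0,0)=\frac{1-\varepsilon\sqrt k}2,\qquad c(\Omega)=nS\tau(\Omega)\geq n(1-\varepsilon\sqrt k).$$
We also have $\varepsilon=S(S\omega_k)^{1/k}\delta(\Omega)$. Moreover $\sqrt k\,(S\omega_k)^{1/k}\leq4.24$. For $k=1$ this is immediate, and for $k\geq2$ it follows from Stirling's bound $\omega_k\leq(\pi k)^{-1/2}(2\pi e/k)^{k/2}$. Therefore $\varepsilon\sqrt k\leq9\,\delta(\Omega)$, which gives $c(\Omega)\geq n(1-9\delta(\Omega))$.

Finally, $\delta(\Omega)$ is continuous in $\varepsilon$, tends to $0$ with $\varepsilon$, and is at least $1/18$ at $\varepsilon=1/2$. So it takes every value in $(0,1/18]$.
\end{proof}

For these cones $r=1/S$ and $D=2/\varepsilon$, so that also $c(\Omega)\geq n(1-5\sqrt n\,r/D)$.

\section{Proof of Theorem 2}

We assume the Lemma, which is proved in \S5. Three standard facts will be used here and in \S6.
\begin{itemize}
\item If smooth convex domains $\Omega_j$ increase to $\Omega$, their torsion functions converge in $C^1_{\rm loc}(\Omega)$. Hence $\tau(\Omega)\leq\liminf\tau(\Omega_j)$.
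\item On a smooth domain, $|\nabla u|$ attains its maximum on the boundary.
\item If $\partial\Omega$ is smooth near $0\in\partial\Omega$, then $|\nabla u(0)|=\int_\Omega K_\Omega\,dx$, where $K_\Omega$ is the Poisson kernel with pole at $0$.
\end{itemize}
For the classical theorems on conformal maps we refer to \cite{Po}.

\subsection{Reduction to the Lemma.}
Let $\Omega\subset\HH$ be bounded and convex, with $0\in\partial\Omega$ and $\partial\Omega$ smooth near $0$. By Kellogg's theorem there is a conformal map $\phi:\HH\to\Omega$ with $\phi(\zeta)=-1/\zeta+O(|\zeta|^{-2})$ at infinity. It extends continuously to $\R$. Let $\rho=\pi^{-1}\operatorname{Im}\phi|_\R$, so that $\rho\geq0$ and $\rho(s)=O(s^{-2})$. The Poisson formula gives $\phi=\phi_\rho$, and the behavior at infinity gives $\|\rho\|_1=1$.

We have $K_\Omega=\pi^{-1}\operatorname{Im}\phi^{-1}$. Writing $\zeta=\xi+i\eta$, it follows that
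$$|\nabla u(0)|=\frac1\pi\int_\HH\eta\,|\phi'|^2d\xi d\eta,\qquad|\Omega|=\int_\HH|\phi'|^2d\xi d\eta .$$
These formulas appear, in their form for the disk, in \cite{Hu}. We evaluate them in terms of $\rho$. Since
\begin{equation}\label{fourier}
\phi_\rho'(\zeta)=-\int_0^\infty te^{it\zeta}\,\widehat\rho(t)\,dt,
\end{equation}
Plancherel's theorem gives $\int_\R|\phi'(\xi+i\eta)|^2d\xi=2\pi\int_0^\infty t^2e^{-2t\eta}|\widehat\rho(t)|^2dt$. Integrating in $\eta$, we obtain
\begin{equation}\label{dict}
|\nabla u(0)|=\frac\pi2\|\rho\|_2^2,\qquad|\Omega|=\pi^2\E(\rho),\qquad\frac{|\nabla u(0)|}{|\Omega|^{1/2}}=Q(\rho).
\end{equation}
Any smooth convex domain can be moved into this position with $|\nabla u(0)|=\tau(\Omega)$. The Lemma and approximation therefore show that $\gamma_2\leq Q(\rho_*)$. To obtain equality, we must show that $\rho_*$ comes from a convex domain.

\subsection{The coefficients of $\psi$.}
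Write $\zeta=(w+1/w)/2$, where $w$ lies in the lower half of the unit disk. A boundary point $s=\cos\theta$, $0\leq\theta\leq\pi$, corresponds to $w=e^{-i\theta}$. Let $e_j(\cos\theta)=\sin j\theta$, extended by zero outside $(-1,1)$. Comparing imaginary parts on $\R$ shows that $\phi_{e_j}=-\pi w^j$. By \eqref{fourier}, $\Lambda\rho=-\pi^{-1}\operatorname{Re}\phi_\rho'$, and so
\begin{equation}\label{cheb}
\Lambda e_j=\frac{j\sin j\theta}{\sin\theta}\quad\text{in }(-1,1).
\end{equation}

The function $\psi$ is odd and lies in $H^{1/2}(\R)\subset L^6(\R)$. It therefore has an expansion $\psi(\cos\theta)=\sum_{k\geq1}b_k\sin2k\theta$ in $L^2(0,\pi)$. Here $b_1=\frac4\pi\int_{-1}^1s\psi\,ds>0$, and we normalize $b_1=1$. Testing the eigenvalue equation with $e_{2k}$ and using \eqref{cheb} gives
\begin{equation}\label{system}
kb_k=\frac\lambda\pi\int_0^\pi\psi(\cos\theta)\sin\theta\,\sin2k\theta\,d\theta=\frac\lambda\pi\sum_{j\geq1}a_{kj}b_j,
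\end{equation}
where
$$a_{kj}=q_{k+j}-q_{k-j},\qquad q_l=\frac1{4l^2-1},\qquad\sum_{l=1}^Nq_l=\frac N{2N+1}.$$
Note that $a_{kj}<0$ for $k\neq j$. By Bessel's inequality $(kb_k)\in\ell^2$, so $(b_k)\in\ell^1$. Since $\sum_k|a_{kj}|\leq3$, it follows from \eqref{system} that $T=\sum_{k\geq3}k|b_k|$ is finite. We claim that
\begin{equation}\label{coeff}
|b_2+0.242|<0.004,\qquad T<0.07 .
\end{equation}

We have $a_{11}=\frac{16}{15}$, $a_{12}=-\frac{32}{105}$, and $|a_{1j}|\leq\frac{16}{315}$ for $j\geq3$. Also $\frac{105}{32}(\frac\pi\lambda-\frac{16}{15})$ lies between $0.2420$ and $0.2421$. The equation for $k=1$ therefore gives
\begin{equation}\label{b2}
|b_2+0.242|\leq0.0001+T/18 .
\end{equation}
For the equations with $k\geq3$ we need three telescoping sums. First, $\sum_{k\geq3}|a_{k2}|=q_1+\dots+q_4=\frac49$. Second, $\sum_{k\geq3}|a_{kj}|\leq j/2$ for $j\geq3$: the sum equals $1+q_6+\frac6{13}$ if $j=3$, and is less than $2$ if $j\geq4$. Third, $a_{k2}/a_{k1}=2(4k^2-1)/(4k^2-25)<4$ for $k\geq4$, so
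$$\sum_{k\geq3}|a_{k1}-0.242\,a_{k2}|=\Big(0.242\cdot\frac{32}{99}-\frac{16}{315}\Big)+\Big(\frac2{45}-0.242\cdot\frac4{33}\Big)<0.0426 .$$
Summing \eqref{system} in absolute value over $k\geq3$, and using \eqref{b2} and $\lambda/\pi<0.877$, we find
$$T\leq0.877\left(0.0426+\frac49\Big(0.0001+\frac T{18}\Big)+\frac T2\right).$$
This implies $T<0.07$, and \eqref{coeff} then follows from \eqref{b2}.

\subsection{Convexity.}
Let $\phi_*=\phi_{\rho_*}$. Since $\rho_*'=-\psi$,
\begin{equation}\label{deriv}
\phi_*'(\zeta)=\int_{-1}^1\frac{\psi(s)}{\zeta-s}\,ds=\pi F(w^2),\qquad F(z)=\sum_{k\geq1}b_kz^k .
\end{equation}
By \eqref{coeff}, $\sum_{k\geq2}k|b_k|<1$, which is the classical coefficient condition for starlikeness. It shows that $F$ is $C^1$ on the closed disk, that $\operatorname{Re}(F(z)/z)>0$ there, and that on $|z|=1$
$$|zF'(z)-F(z)|\leq\sum_{k\geq2}(k-1)|b_k|<1-\sum_{k\geq2}|b_k|\leq|F(z)| .$$
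Thus $\operatorname{Re}(zF'/F)>0$ on the unit circle. As $z$ goes once around the circle counterclockwise, $\arg F(z)$ increases strictly, by $2\pi$ in total.

Now follow the curve $\phi_*(s)$, $s\in\R$, which starts and ends at $\phi_*(\infty)=0$. For $|s|\geq1$ it lies on the real axis and moves to the right, since $F>0$ on $(0,1]$. As $s$ increases from $-1$ to $1$, the point $w^2=e^{-2i\theta}$ goes once around the circle counterclockwise, so the tangent turns strictly monotonically through $2\pi$. A closed $C^1$ curve whose tangent turns monotonically through a total angle $2\pi$ bounds a convex domain, which we call $\Omega_*$. By the argument principle, $\phi_*$ maps $\HH$ conformally onto $\Omega_*$.

The boundary of $\Omega_*$ is flat near $0$. Hence \eqref{dict} applies to the map $\phi_*/\|\rho_*\|_1$ and gives $\tau(\Omega_*)\geq Q(\rho_*)|\Omega_*|^{1/2}$. We conclude that $\gamma_2=Q(\rho_*)$ and that $\Omega_*$ is extremal.

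\subsection{The constant.}
We have $\|\rho_*\|_1=\int_{-1}^1s\psi\,ds=\pi/4$. By \eqref{deriv}, the function $\Lambda\rho_*=-\pi^{-1}\operatorname{Re}\phi_*'$ is continuous. Letting $s\to1$ in \eqref{EL} gives
$$\mu=\frac{\phi_*'(1)}\pi=\frac1\pi\int_{-1}^1\frac{\psi(s)}{1-s}\,ds=\frac1\pi\int_{-1}^1\frac{s\psi(s)}{1-s^2}\,ds .$$
Since $\gamma_2^2=\mu/(\lambda^2\|\rho_*\|_1)$ by \eqref{EL}, this proves \eqref{gamma2}.

For the numerical bounds, put $b_0=0$ and integrate the identity $\frac d{d\theta}\rho_*(\cos\theta)=\psi(\cos\theta)\sin\theta$. This gives
$$\rho_*=\sum_{k\geq1}\frac{b_k-b_{k-1}}{2(2k-1)}\,e_{2k-1}.$$
By \eqref{cheb}, the $e_j$ are $\E$-orthogonal and $\E(e_j)=\pi j/2$. So \eqref{EL} yields
$$\gamma_2^2=\frac{2\Sigma}{\pi\lambda^2},\qquad\Sigma=\sum_{k\geq1}\frac{(b_k-b_{k-1})^2}{2k-1}.$$
By \eqref{coeff}, $-0.246<b_2<-0.238$ and $\sum_{k\geq3}|b_k|<0.0234$. Therefore
$$1.52<1+\frac{1.238^2}3+\frac{0.2146^2}5\leq\Sigma\leq1+\frac{1.246^2}3+\frac{0.2694^2}5+\frac{0.0468^2}7<1.533,$$
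which gives $0.357<\gamma_2<0.359$.

Solving \eqref{system} numerically gives $b_2\approx-0.243852$, $b_3\approx0.011922$, $b_4\approx-0.002133$ and $\gamma_2\approx0.358127$. These further digits are not certified and are not used in any proof.

\subsection{Uniqueness.}
Suppose that $\tau(\Omega)=\gamma_2|\Omega|^{1/2}$, and let smooth convex domains $\Omega_j$ increase to $\Omega$. Then $\tau(\Omega_j)/|\Omega_j|^{1/2}\to\gamma_2$. Move each $\Omega_j$ into the position of \S4.1, with its largest gradient at $0$. Along a subsequence, the moved domains converge in the Hausdorff metric to a congruent copy $\Omega'$ of $\Omega$.

Let $\rho_j$ be the corresponding functions from \S4.1. Up to the factor $\pi$, $\rho_j$ is the height along a convex curve, so it first increases and then decreases. After a real translation of $\zeta$ we may assume that its maximum is at $0$, and then $\rho_j(s)\leq1/|s|$. By \eqref{dict}, $\E(\rho_j)\to|\Omega|/\pi^2$ and $Q(\rho_j)\to Q(\rho_*)$. By Step 1 of \S5, a subsequence converges in $L^2$ to a maximizer $\rho$ of $Q$. Then $\phi_{\rho_j}\to\phi_\rho$ locally uniformly, and Carath\'eodory's kernel theorem gives $\Omega'=\phi_\rho(\HH)$. By the Lemma, this is a dilate of $\Omega_*$. \qed

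\section{Proof of the Lemma}

\begin{proof}
The quotient $Q$ is invariant under translations, dilations and multiplication by positive constants. It is bounded, because splitting the frequencies at $|t|=R$ gives $\|\rho\|_2^2\leq R\|\rho\|_1^2/\pi+\E(\rho)/R$ for every $R>0$.

\emph{Step 1: compactness.} Let $(\rho_j)$ be a maximizing sequence such that $\|\rho_j\|_1=1$, $\rho_j(s)\leq1/|s|$, and $\E(\rho_j)$ has a finite positive limit. It is bounded in $H^{1/2}(\R)$ and has uniformly small $L^2$ tails. So a subsequence converges in $L^2(\R)$, and the limit is nonzero. Since $\|\cdot\|_1$ and $\E$ are lower semicontinuous, the limit is a maximizer.

Symmetric decreasing rearrangement preserves $\|\rho\|_1$ and $\|\rho\|_2$. It strictly decreases $\E(\rho)$ unless $\rho$ is a translate of a symmetric decreasing function \cite[Lemma 7.17]{LL}. Rearranging and rescaling any maximizing sequence thus produces one of the above kind. Hence maximizers exist, and each is symmetric decreasing after a translation. Fix such a maximizer $\rho$.

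\emph{Step 2: regularity.} Put $\lambda'=2\E(\rho)/\|\rho\|_2^2$ and $\mu=\E(\rho)/\|\rho\|_1$. Let $g\in L^1\cap H^{1/2}$ be such that $\rho+\varepsilon g\geq0$ for small $\varepsilon>0$. Differentiating $\log Q(\rho+\varepsilon g)$ at $\varepsilon=0$ gives
\begin{equation}\label{var}
\E(\rho,g)\geq\lambda'\int\rho g\,ds-\mu\int g\,ds .
\end{equation}
Take $g=\rho(\cdot+h)-\rho$. By translation invariance, $\int g=0$, $\int\rho g=-\frac12\|g\|_2^2$ and $\E(\rho,g)=-\frac12\E(g)$. So \eqref{var} says that
$$\int_\R(|t|-\lambda')\frac{|e^{ith}-1|^2}{h^2}|\widehat\rho(t)|^2dt\leq0 .$$
Letting $h\to0$ and using Fatou's lemma, we get
$$\int_{|t|>\lambda'}(|t|-\lambda')\,t^2|\widehat\rho(t)|^2dt\leq\lambda'\int_{|t|<\lambda'}t^2|\widehat\rho(t)|^2dt<\infty .$$
Thus $\rho\in H^{3/2}(\R)$. In particular, $\rho$ is continuous and $\Lambda\rho\in L^2(\R)$.

\emph{Step 3: identification.} The set $\{\rho>0\}$ is an interval $(-R,R)$. Applying \eqref{var} to $\pm g$ with $g\in C_c^\infty(-R,R)$ gives $\Lambda\rho=\lambda'\rho-\mu$ in $(-R,R)$. Since $\rho$ and $\Lambda\rho$ are in $L^2$ and $\mu>0$, the number $R$ is finite. After a dilation we may assume $R=1$.

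The function $-\rho'$ lies in $H^{1/2}(\R)$, vanishes outside $(-1,1)$, and satisfies $\Lambda(-\rho')=\lambda'(-\rho')$ in $(-1,1)$. It is therefore a Dirichlet eigenfunction. It is odd and nonnegative on $(0,1)$, so it is not orthogonal to $\psi$. Hence $\lambda'=\lambda$. Since $\lambda$ is simple, $-\rho'$ is a positive multiple of $\psi$, and $\rho$ is a positive multiple of $\rho_*$. The second identity in \eqref{EL} follows from $\|\rho_*\|_2^2=2\E(\rho_*)/\lambda$.
\end{proof}

\section{Proof of Theorem 3}

\begin{proof}
Let $d\theta$ be the uniform probability measure on the unit sphere, and let $A_p$ be the $L^p(d\theta)$ norm of the coordinate $\theta_n$. Then $A_1=2\omega_{n-1}/(n\omega_n)$ and $A_2=n^{-1/2}$. For a standard Gaussian vector $X$ we have $\sqrt{2/\pi}=\mathbb{E}|X_n|=A_1\mathbb{E}|X|\leq A_1\sqrt n$. Hence $A_2\leq\sqrt{\pi/2}\,A_1$, and by interpolation
$$A_{n/(n-1)}\leq A_1^{1-2/n}A_2^{2/n}\leq(\pi/2)^{1/n}A_1 .$$

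For the upper bound we may assume that $\Omega$ is smooth, that $\Omega\subset\{x_n>0\}$, and that $|\nabla u|$ is largest at $0\in\partial\Omega$. Green functions increase with the domain, so $K_\Omega$ is at most the Poisson kernel $2x_n/(n\omega_n|x|^n)$ of the half-space. Let $R(\theta)$ be the radial function of $\Omega$, so that $|\Omega|=\omega_n\int_{\theta_n>0}R^n\,d\theta$. Polar coordinates and H\"older's inequality give
$$\tau(\Omega)\leq2\int_{\theta_n>0}\theta_nR(\theta)\,d\theta\leq A_{n/(n-1)}\Big(\frac{2|\Omega|}{\omega_n}\Big)^{1/n}\leq A_1\Big(\frac{\pi|\Omega|}{\omega_n}\Big)^{1/n}.$$

For the lower bound, let $\Omega$ be the upper half of the unit ball. Then $|\Omega|=\omega_n/2$ and
$$K_\Omega(x)=\frac{2x_n}{n\omega_n}\left(|x|^{-n}-1\right),\qquad\tau(\Omega)\geq\int_\Omega K_\Omega\,dx=\frac n{n+1}A_1 .$$
This proves both inequalities. The limit follows from Stirling's formula, which gives $\sqrt n\,A_1\to\sqrt{2/\pi}$ and $\sqrt n\,\omega_n^{1/n}\to\sqrt{2\pi e}$.
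\end{proof}

\end{document}
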